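\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,bm,slashed}
\newcommand{\as}{\alpha_s}
\newcommand{\ord}{\mathcal{O}}
\newcommand{\bk}{\bm{k}}
\newcommand{\bq}{\bm{q}}
\newcommand{\br}{\bm{r}}
\newcommand{\be}{\bm{\varepsilon}}
\newcommand{\bA}{\bm{A}}
\newcommand{\Db}{\bar\Delta}

\title{QCD corrections beyond NLO for Higgs-boson production with a hard photon via vector-boson fusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We derive QCD corrections beyond next-to-leading order (NLO) for $H\gamma$ production via vector-boson fusion, at leading power in the limit of widely separated tagging jets. For a central photon, which need not be soft, the factorizable cross section at fixed Bjorken variables is a product of two deep-inelastic structure functions and an explicit radiator that receives no QCD corrections. This determines it through N$^3$LO. The non-factorizable NNLO correction is reduced to one-dimensional integrals for any photon rapidity, in both $W$ and $Z$ fusion. Adding one finite tree-level term gives the complete leading-power NNLO correction for a central photon within tagging-jet cuts. That term carries the entire leading-power dependence on photon isolation and has no counterpart at NLO.}

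\begin{document}
\maketitle

\section{Introduction}

A hard, central photon improves the signal-to-background ratio for $H\to b\bar b$ in vector-boson fusion (VBF). It also favors $W$ over $Z$ fusion, because emissions from the incoming and outgoing quark interfere destructively when the exchanged boson is neutral~\cite{Gabrielli}. The NLO-QCD corrections to this process were computed in~\cite{Arnold}. J\"ager and Reinhardt~\cite{JR} recently matched them to parton showers in the {\tt POWHEG~BOX}, and found that three common photon-isolation prescriptions agree within 5\% for typical parameters. To our knowledge, no fixed-order correction beyond NLO has been obtained.

Much more is known without the photon. The factorizable corrections, in which no gluon connects the two quark lines, follow from deep-inelastic scattering (DIS)~\cite{HVW}. They are available inclusively through N$^3$LO~\cite{Bolzoni,DK} and differentially at NNLO~\cite{Cacciari,Cruz}. The non-factorizable NNLO corrections are known for forward tagging jets~\cite{LMP,DKT,LMQ}. Neither result applies directly to $H\gamma$ production. A quark line that radiates the photon is not described by DIS structure functions, and the non-factorizable term now involves two-loop six-point amplitudes.

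In this article we overcome both obstacles at leading power in $\lambda=e^{-\Delta y}$, where $\Delta y$ is the rapidity distance between the central particles and the nearest tagging jet. We obtain
\begin{itemize}
\item the factorizable cross section for a central photon through N$^3$LO, Eq.~\eqref{eq:sf};
\item the non-factorizable NNLO correction for any photon rapidity, Eq.~\eqref{eq:nf};
\item a formula for central photons within jet cuts, Eq.~\eqref{eq:nnlo}, which keeps the exact NLO result and reduces the unknown second-order term from $\ord(\as^2)$ to $\ord(\as^2\lambda)$.
\end{itemize}
All results are analytic. Statements on the size of neglected terms rest on the usual analysis of momentum regions and hold at each fixed order in $\as$, up to powers of $\ln\lambda$.

Several older ideas enter. The photon coupling is protected from QCD corrections by the mechanism behind the Adler sum rule and the fixed pole of current algebra~\cite{Adler,BGLL}. Our radiator extends the electroweak Lipatov vertex~\cite{Lipatov,BLP} to a photon and a Higgs boson at similar rapidities. For gluon exchange between the quark lines we combine the method of Liu, Melnikov and Penin~\cite{LMP} with the light-front picture of~\cite{BKS}.

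The amplitudes are derived in Sec.~\ref{sec:calc}. Section~\ref{sec:res} contains the cross sections and the discussion of photon isolation. We conclude in Sec.~\ref{sec:concl}.

\section{Details of the calculation}
\label{sec:calc}

As in~\cite{JR}, we work at lowest electroweak order with massless quarks, and omit $s$-channel graphs and $t$--$u$ interference. We write $p^\pm=p^0\pm p^3$ and use boldface for transverse vectors. The proton momenta $P_1$ and $P_2$ have only a plus and a minus component, respectively.

In the factorizable contribution, proton $i$ turns into a hadronic system $X_i$. With $k$ the photon momentum and $m$ the weak-boson mass, we define
\begin{equation}
q_i=P_i-P_{X_i},\qquad r_i=q_i-k,\qquad
\Delta_i=m^2-q_i^2,\qquad \Db_i=m^2-r_i^2,
\end{equation}
so that $q_1+q_2=p_H+k$. The Bjorken variables are $x_i=Q_i^2/(2|P_i\cdot q_i|)$, with $Q_i^2=-q_i^2$.

We count $m$, $m_H$, $|\bk|$ and $|\bq_i|$ as one scale $Q$. The Higgs boson is central, with $p_H^\pm\sim Q$, and the tagging jets have energies of order $Q/\lambda$. The photon is called \emph{central} if $k^\pm\sim Q$ and \emph{forward} if $k^+\sim Q/\lambda$. Backward photons follow by symmetry.

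\subsection{An exact decomposition of the amplitude}

Consider one proton and drop its index. Let $J^\nu$ be the matrix element of the weak current between $P$ and $X$. Let $T^\nu$ be the same matrix element with an additional photon of polarization $\varepsilon$ attached to the quarks. Both include all orders in $\as$. The emitted boson has charge $e\,e_V$, with $e_V=\pm1$ for a $W$ and $e_V=0$ for a $Z$.

The electromagnetic Ward identity gives $T^\nu=-e\,e_VJ^\nu$ for $\varepsilon=k$. Hence
\begin{equation}
\label{eq:split}
T^\nu=-e\,e_V\,\frac{\varepsilon\cdot P}{k\cdot P}\,J^\nu+R^\nu
\end{equation}
defines a gauge-invariant remainder $R$.

In a photon field, with $D_\mu=\partial_\mu+ie\,e_VA_\mu$, the boson field generated by the weak current $\mathcal J$ satisfies, in unitary gauge,
\begin{equation}
D^\mu(D_\mu W_\nu-D_\nu W_\mu)-ie\,e_VF_{\mu\nu}W^\mu+m^2W_\nu=\mathcal J_\nu .
\end{equation}
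Apply $D^\nu$. The first two terms cancel for an on-shell photon, and $D\cdot\mathcal J=0$ for massless quarks. Thus $D\cdot W=0$, and
\begin{equation}
(D^2+m^2)W_\nu+2ie\,e_VF_{\nu\mu}W^\mu=\mathcal J_\nu .
\end{equation}
Set $A_\mu=\varepsilon_\mu e^{ikx}$ and $f_{\nu\mu}=k_\nu\varepsilon_\mu-k_\mu\varepsilon_\nu$. To zeroth and first order in $e$ the solution is
\begin{equation}
\label{eq:W}
W^{(0)}_\nu=\frac{J_\nu}{\Delta},\qquad
W^{(1)}_\nu=\frac{1}{\Db}\left[T_\nu-\frac{2e\,e_V}{\Delta}
\left(\varepsilon\cdot q\,J_\nu-f_{\nu\mu}J^\mu\right)\right].
\end{equation}
Up to a phase, the amplitude is $\mathcal M=g_H\,(W_1^{(1)}\!\cdot W_2^{(0)}+W_1^{(0)}\!\cdot W_2^{(1)})$. For $W$ fusion, with left-handed currents of unit coupling, $g_H=g^3m_W/2$.

From here on $e_V$ refers to proton 1, so that proton 2 has $-e_V$. Inserting Eq.~\eqref{eq:split} and using $\Db_i=\Delta_i+2k\cdot q_i$, we find
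\begin{align}
\mathcal M&=\mathcal M_0+g_H\left[\frac{R_1\cdot J_2}{\Db_1\Delta_2}
+\frac{J_1\cdot R_2}{\Delta_1\Db_2}\right],\label{eq:M}\\
\mathcal M_0&=-\frac{g_He\,e_V}{\Delta_1\Delta_2}\bigg\{J_1\cdot J_2
\left[\frac{\varepsilon\cdot P_1}{k\cdot P_1}-\frac{\varepsilon\cdot P_2}{k\cdot P_2}
+\frac{2a_1}{\Db_1}-\frac{2a_2}{\Db_2}\right]\nonumber\\
&\hspace{3cm}+2J_1^\nu f_{\nu\mu}J_2^\mu\left[\frac1{\Db_1}+\frac1{\Db_2}\right]\bigg\},
\label{eq:M0}
\end{align}
where $a_i=\varepsilon\cdot q_i-(k\cdot q_i)(\varepsilon\cdot P_i)/(k\cdot P_i)$. No kinematic approximation has been made. The term $\mathcal M_0$ is gauge invariant and depends on QCD only through the ordinary DIS currents.

\subsection{Size of the remainder}
\label{sec:rem}

Let the photon be central and take $\lambda\to0$ at fixed $x_i$. We show that the $R_i$ contribute to the $W$-fusion cross section only at relative order $\lambda$.

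It suffices to treat $R_1$. We use the gauge
\begin{equation}
\label{eq:gauge}
\varepsilon^-=0,\qquad \varepsilon^+=2\,\be\cdot\bk/k^-,
\end{equation}
in which $R_1=T_1$. By Eq.~\eqref{eq:M}, the components of $R_1$ have to be compared with $eJ_1^+/Q$.

Since $P_{X_1}^-=Q_1^2/(x_1P_1^+)$, every parton in $X_1$ obeys
\begin{equation}
\label{eq:minus}
p^-\lesssim\lambda Q .
\end{equation}
The much larger component $k^-\sim Q$ must therefore enter a graph for $T_1$ at the weak vertex and leave it at the photon vertex. In every momentum region, the lines carrying it form a connected subgraph $S$ that contains both vertices. A $W$ vertex changes flavor, so at least two quark lines are attached to $S$. There are three cases.

\paragraph{(a) Fast partons enter $S$.}
If the partons attached to $S$ have $p^+\sim Q/\lambda$, then $S$ has virtuality $k^-p^+\sim Q^2/\lambda$. It can be expanded in the transverse momenta, which gives a sum of operators built from collinear fields.

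Define twist as mass dimension minus boost weight, where a plus component has weight one. Plus momenta and plus-polarized gluons have twist 0. Transverse momenta, transverse gluons and the large components of quark fields have twist 1, and $k^-$ has twist 2. The operator $J_1^+$ has twist 2. The operator $T_1^\nu$ has dimension 2, so $T_1^+$, $T_1^\perp$ and $T_1^-$ have twist 1, 2 and 3.

Take a term whose fields and explicit transverse momenta have total twist $\tau$. The mismatch in twist can only be made up by powers of $k^-$, which enter as $k^-p^+$. The term therefore scales as
\begin{equation}
\label{eq:twist}
\left(R_1^+,\,R_1^\perp,\,R_1^-\right)\sim\frac{eJ_1^+}{Q}
\left(\lambda^{(\tau-1)/2},\ \lambda^{\tau/2},\ \lambda^{(\tau+1)/2}\right).
\end{equation}
The two quark fields give $\tau\ge2$. In the gauge~\eqref{eq:gauge}, $R_1^+$ is linear in $\be$, and rotational invariance requires another transverse vector to contract it with. A chirality-conserving quark bilinear of twist 2 has no transverse index, so $\tau\ge3$ for $R_1^+$. All components in Eq.~\eqref{eq:twist} are thus suppressed by at least $\lambda$.

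\paragraph{(b) Slower virtual partons enter $S$.}
Suppose that $S$ lies in a cluster of lines with $p^+\sim\xi Q/\lambda$, where $\lambda\lesssim\xi\ll1$. Case (a), applied to the cluster, now gives only a factor $\lambda/\xi$. However, the cluster is joined to the fast partons across a rapidity interval $\ln(1/\xi)$.

We use the standard high-energy counting rule: at fixed order, the exchange of partons with spins $\sigma_j$ gives an amplitude of order $s^{1+\sum_j(\sigma_j-1)}$, up to logarithms~\cite{ChengWu}. For quark exchange in QCD see also~\cite{KL,Moult}. Each quark line spanning the interval thus costs $\xi^{1/2}$, while gluons cost nothing. If the cluster emits no real quark, flavor conservation forces two quark lines to span the interval. The total factor is $\xi\cdot\lambda/\xi=\lambda$, and integration over $\ln\xi$ adds only logarithms.

\paragraph{(c) The cluster emits real quarks.}
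If one quark line spans the interval, the squared amplitude carries a factor $\xi$. If none does, a real quark emerges from a scattering with transverse momentum transfer $|\bq_1|\sim Q$. Equation~\eqref{eq:minus} confines this quark to $\bm p^2\lesssim\xi Q^2$, which costs a factor $\xi$ in phase space. In both situations the interference of $R_1$ with $\mathcal M_0$ is of order $\xi\,(\lambda/\xi)=\lambda$. The square of $R_1$ is of order $\xi\,(\lambda/\xi)^2\lesssim\lambda$.

\medskip
This establishes the claim for $W$ fusion. For $Z$ fusion $\mathcal M_0$ vanishes, and the same counting applies with one exception. Both vertices can now lie on a closed quark loop that is attached to the fast partons by gluons alone. Color conservation requires at least two such gluons, so this amplitude is of order $\as^2$. Its interference with all other terms is power suppressed. At fixed $x_i$, $Z$ fusion is therefore absent at leading power through $\ord(\as^3)$.

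\subsection{Central photons}

At leading power only $J_1^+$ and $J_2^-$ contribute to $\mathcal M_0$, and $q_1^-$ and $q_2^+$ can be dropped. Then $r_1^+=p_H^+$ and $r_1^-=-k^-$, and similarly for $r_2$, so that
\begin{equation}
\label{eq:den}
\Delta_i=\bq_i^2+m^2,\qquad \Db_i=\br_i^2+M_i^2,\qquad
M_{1,2}^2=m^2+m_{T,H}\,|\bk|\,e^{\pm(y_H-y_\gamma)},
\end{equation}
where $m_{T,H}^2=m_H^2+\bm p_H^2$.

Let $\tilde{\bm v}=\bm v-2\bk\,(\bk\cdot\bm v)/\bk^2$ denote the reflection that reverses $\bk$. In the gauge~\eqref{eq:gauge} we have $\varepsilon\cdot P_1=0$ and
\begin{equation}
\frac{\varepsilon\cdot P_2}{k\cdot P_2}=\frac{2\be\cdot\bk}{\bk^2},\quad
a_1=-\be\cdot\bq_1,\quad a_2=-\be\cdot\tilde\bq_2,\quad
J_1^\nu f_{\nu\mu}J_2^\mu=(J_1\cdot J_2)\,\be\cdot\bk .
\end{equation}
With $\tilde\br_2=\tilde\bq_2+\bk$, Eq.~\eqref{eq:M0} becomes
\begin{equation}
\label{eq:C}
\mathcal M=\frac{g_H\,J_1\cdot J_2}{\Delta_1\Delta_2}\;2e\,e_V\,\be\cdot\bm C,
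\qquad
\bm C=\frac{\bk}{\bk^2}+\frac{\br_1}{\br_1^2+M_1^2}-\frac{\tilde\br_2}{\br_2^2+M_2^2}.
\end{equation}
The first factor is the all-order factorizable amplitude without a photon.

For $\bk\to0$ only the first term of $\bm C$ is singular, as the soft-photon theorem requires. For $y_\gamma-y_H\to\infty$ and $m\to0$ one finds $\bm C^2=\bq_1^2/(\bk^2\br_1^2)$, the square of the Lipatov vertex.

\subsection{Forward photons}

The non-factorizable correction also requires the Born amplitude for a forward photon. Let line 1 have momenta $p\to p'$ and charges $e_i\to e_f$, so that $e_V=e_i-e_f$ and $\bq_1=-\bm p'$. We define
\begin{equation}
z=k^+/p^+,\qquad \bm\kappa=(1-z)\bk+z\bq_1,
\end{equation}
and now choose the gauge $\varepsilon^+=0$. Since $\Db_2\sim Q^2/\lambda$, the term $W_2^{(1)}$ is power suppressed, and only the plus component of $W_1^{(1)}$ is needed. The denominators are $\Db_1=\br_1^2+m^2$ and $\Delta_1=m^2+\bq_1^2/(1-z)$.

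For circular polarization, the light-front spinor products of~\cite{LB} give
\begin{equation}
\label{eq:spinor}
\bar u_b\gamma^+u_a=2\sqrt{p_a^+p_b^+},\qquad
\bar u_b\slashed\varepsilon u_a=2\sqrt{p_a^+p_b^+}\;
\be\cdot\left(\frac{\bk}{k^+}-\frac{\bm p_c}{p_c^+}\right).
\end{equation}
Here $c=b$ for one photon helicity and $c=a$ for the other. We set $w=1$ in the first case and $w=1-z$ in the second.

The quark propagators in $T_1^+$ have denominators $(p'+k)^2=\bm\kappa^2/[z(1-z)]$ and $(p-k)^2=-\bk^2/z$. Their numerators can be put on shell because $(\gamma^+)^2=0$. Equation~\eqref{eq:spinor} then yields
\begin{equation}
T_1^+=2e\,wJ_1^+\,\be\cdot\bm B,\qquad
\bm B=e_f\frac{\bm\kappa}{\bm\kappa^2}-e_i\frac{\bk}{\bk^2}.
\end{equation}
Using $\varepsilon\cdot q_1=\be\cdot(\bk-\bq_1)$, it also yields
\begin{equation}
\label{eq:num}
\varepsilon\cdot q_1\,J_1^+-k^+\varepsilon\cdot J_1=-\frac{w}{1-z}\,J_1^+\,\be\cdot\bq_1 .
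\end{equation}
Inserting both into Eq.~\eqref{eq:W} gives
\begin{equation}
\label{eq:fwd}
\mathcal M=2e\,g_H\,w\,(J_1\cdot J_2)\;\be\cdot\left(\bm B\,\Phi+e_V\bm\Psi\right),
\end{equation}
where
\begin{equation}
\Phi=\frac1{(\br_1^2+m^2)(\bq_2^2+m^2)},\qquad
\bm\Psi=\frac{\bq_1\,\Phi}{\bq_1^2+(1-z)m^2}.
\end{equation}

The limit $z\to0$ of Eq.~\eqref{eq:fwd} agrees with the limit $y_\gamma-y_H\to\infty$ of Eq.~\eqref{eq:C}. This follows from the identity
\begin{equation}
(\br_1^2+m^2)\frac{\bk}{\bk^2}+\br_1=(\bq_1^2+m^2)\frac{\bk}{\bk^2}+\tilde\bq_1
\end{equation}
and the fact that the change of gauge maps $\be$ to $\tilde\be$. The two expressions therefore cover all photon rapidities.

\subsection{Gluon exchange between the quark lines}

In the non-factorizable terms of order $\as^2$, each quark line carries two gluon vertices under a color trace. The gluons then act like abelian fields with coupling~\cite{LMP}
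\begin{equation}
\tilde\alpha_s^2=\frac{N_c^2-1}{4N_c^2}\,\as^2 .
\end{equation}
The photon does not affect this color algebra. The amplitude for a real abelian gluon falls exponentially with its rapidity distance from the emitting line. Real-emission interference between the two lines is thus power suppressed, as it is without the photon~\cite{LMP,ABM}.

Virtual exchange is governed by the eikonal theorem~\cite{ChengWu,BKS}. When two fast systems pass each other, each Fock component is multiplied by $e^{\pm i\tilde\alpha_sL}$, with
\begin{equation}
\label{eq:L}
L=\frac1\pi\int\frac{d^2\bm\ell\;e^{i\bm\ell\cdot\bm b}}{\bm\ell^2+\mu^2}
\;\xrightarrow{\ \mu\to0\ }\;-\ln\frac{\bm b^2\mu^2e^{2\gamma_E}}{4}.
\end{equation}
Here $\bm b$ is the transverse distance between the two quarks at that moment and $\mu$ is a gluon mass. In momentum space $L$ is a convolution over the shift
\begin{equation}
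\label{eq:shift}
\bq_1\to\bq_1+\bm\ell,\qquad \bq_2\to\bq_2-\bm\ell
\end{equation}
at fixed $k$ and $p_H$. It remains to determine which factors of the amplitude it acts on.

For a central photon, both quarks are eikonal lines throughout. Gluon vertices commute with flavor, so the sum over their orderings factors out, and $L$ acts on the whole function $\bm C/(\Delta_1\Delta_2)$.

A forward photon is formed over a light-cone time $x^+\sim1/(\lambda Q)$. The exchange of the gluons and of the boson with momentum $r_1$ lasts only $x^+\lesssim1/Q$. These exchanges therefore act as one instantaneous collision, and the three terms of Eq.~\eqref{eq:fwd} behave as follows.
\begin{itemize}
\item In the $e_i$ term the photon is emitted before the collision. The factor $\bk/\bk^2$ does not depend on the gluon momenta.
\item In the $e_f$ term the photon is emitted after the collision. The factor $\bm\kappa/\bm\kappa^2$ is fixed by the observed momenta and is not shifted, although $\bm\kappa$ contains $\bq_1$.
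\item In the $e_V$ term the quark first emits a fast $W$, which the collision turns into the photon. This $W$ propagates only forward in $x^+$, because $q_1^+>0$ and the numerator~\eqref{eq:num} is independent of $q_1^-$. All gluons therefore attach to the outgoing quark, and the shift applies to all of $\bm\Psi$.
\end{itemize}

In both regions the Born vector $\bA_0$ is thus replaced by $\bA_0\pm i\tilde\alpha_s\bA_1-\tfrac12\tilde\alpha_s^2\bA_2$, with the real vectors
\begin{equation}
\label{eq:An}
\bA_n=\begin{cases}
e_V\,L^n\!\left[\bm C/(\Delta_1\Delta_2)\right] & \text{for a central photon},\\[1mm]
\bm B\;L^n\Phi+e_V\,L^n\bm\Psi & \text{for a forward photon}.
\end{cases}
\end{equation}
The two prescriptions agree in the overlap region, where $\bm\kappa\to\bk$.

To evaluate $L^nh$ for a function $h$, let $\bar h(t)$ be the average of $h$ over shifts~\eqref{eq:shift} with $\bm\ell^2=t$. The Fourier transform of $|\bm b|^{-2\delta}$ gives, for small $\delta>0$,
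\begin{equation}
e^{\delta L}h=e^{-2\gamma_E\delta}\,\frac{\Gamma(1-\delta)}{\Gamma(1+\delta)}\;
\delta\int_0^\infty\frac{dt}{t}\left(\frac{t}{\mu^2}\right)^{\delta}\bar h(t).
\end{equation}
The product of the exponential and the gamma functions is $1+\ord(\delta^3)$. We subtract and add $h\,\Theta(\mu^2-t)$ in the integrand and expand in $\delta$. For $n=1,2$ this gives
\begin{equation}
\label{eq:Ln}
L^nh=n\int_0^\infty\frac{dt}{t}\,\ln^{n-1}\!\frac{t}{\mu^2}\,
\left[\bar h(t)-h\,\Theta(\mu^2-t)\right].
\end{equation}
The integrals converge, since $\bar h-h=\ord(t)$ at small $t$ and $\bar h=\ord(t^{-2})$ at large $t$.

The averages are algebraic. Each shifted term in Eq.~\eqref{eq:An} has the form $N/\prod_aD_a$, with $N$ at most linear in $\bm\ell$ and two or three factors $D_a=(\bm\ell+\bm v_a)^2+m_a^2$. Write $\ell_x+i\ell_y=\sqrt t\,\omega$ and $v_a=v_{a,x}+iv_{a,y}$. On the unit circle,
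\begin{equation}
D_a(\omega)=u_a+\sqrt t\,(v_a^*\omega+v_a/\omega),\qquad u_a=t+|v_a|^2+m_a^2 ,
\end{equation}
and $N$ is likewise linear in $\omega$ and $1/\omega$. Each $D_a$ has one zero $\omega_a$ inside the circle. The integrand of $\oint d\omega/(2\pi i\omega)$ is regular at the origin, so the residue theorem gives
\begin{equation}
\label{eq:res}
\bar h(t)=\sum_a\frac{N(\omega_a)}{\rho_a\prod_{b\ne a}D_b(\omega_a)},\qquad
\rho_a=\sqrt{u_a^2-4t|v_a|^2},\qquad
\omega_a=\frac{\rho_a-u_a}{2\sqrt t\,v_a^*}.
\end{equation}
Cases with $v_a=0$ or coinciding poles follow by continuity.

\section{Results}
\label{sec:res}

\subsection{Factorizable corrections through N$^3$LO}

At leading power, conservation of the plus and minus components constrains $X_1$ and $X_2$ separately and does not involve $k$ or $p_H$. Transverse momentum conservation fixes $\bm p_H=\bq_1+\bq_2-\bk$. The phase space is therefore that of the process without a photon, multiplied by $d^2\bk\,dy_\gamma/(16\pi^3)$.

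Squaring Eq.~\eqref{eq:C} and summing over polarizations, we obtain for a central photon at fixed $x_i$
\begin{equation}
\label{eq:diff}
d\sigma^{H\gamma}_{\rm fact}=d\sigma^{H}_{WW}(X_1,X_2,y_H)\;
\frac{\alpha}{\pi^2}\,\bm C^2\,d^2\bk\,dy_\gamma ,
\end{equation}
up to relative corrections of order $\lambda$. Here $d\sigma^H_{WW}$ is the factorizable $W$-fusion cross section without a photon. The relation is differential in the QCD radiation. It holds to all orders for $W$ fusion, and through N$^3$LO for the sum of $W$ and $Z$ fusion. Events from the NNLO calculations~\cite{Cacciari,Cruz} can thus be converted into $H\gamma$ events by adding a photon, subtracting $\bk$ from the Higgs transverse momentum, and reweighting.

The sum over $X_1$ gives the $++$ component of the DIS tensor. At leading power this component is proportional to $F_2$: the $F_3$ term is antisymmetric, and the $F_1$ term is suppressed by $(q_1^+/P_1^+)^2$. The same holds for $X_2$.

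The normalization can therefore be fixed at Born level. The spin average of $|J_1\cdot J_2|^2$ is $\hat s^2$, the flux factor is $1/(2\hat s)$, and the three-body phase space is $d^2\bq_1d^2\bq_2\,dy_H/[4(2\pi)^5\hat s]$. With $\alpha_W=g^2/(4\pi)$,
\begin{equation}
d\hat\sigma^H_{WW}=\frac{\alpha_W^3m_W^2}{16\pi^2}\,
\frac{d^2\bq_1\,d^2\bq_2\,dy_H}{(\Delta_1\Delta_2)^2}.
\end{equation}
This integrates to the familiar $\alpha_W^3/(16m_W^2)$ per unit of rapidity.

Let $F_2^\pm$ describe a proton that emits a $W^\pm$, so that $F_2^+=2x(u+c+\bar d+\bar s)$ at lowest order. Replacing the parton densities by $F_2^\pm/(2x)$ gives
\begin{multline}
\label{eq:sf}
\frac{d\sigma^{H\gamma}_{\rm fact}}{dx_1\,dx_2\,d^2\bq_1\,d^2\bq_2\,d^2\bk\,dy_H\,dy_\gamma}
=\frac{\alpha\,\alpha_W^3m_W^2}{64\pi^4}\,
\frac{\bm C^2}{(\bq_1^2+m_W^2)^2(\bq_2^2+m_W^2)^2}\\
\times\frac{F_2^+(x_1,\bq_1^2)\,F_2^-(x_2,\bq_2^2)+F_2^-(x_1,\bq_1^2)\,F_2^+(x_2,\bq_2^2)}{x_1x_2}.
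\end{multline}
All QCD corrections reside in $F_2^\pm$, whose coefficient functions are known through $\ord(\as^3)$~\cite{VVM,Davies}. Equation~\eqref{eq:sf} is thus the leading-power factorizable cross section through N$^3$LO, fully differential in the Higgs boson and the photon.

\subsection{Non-factorizable corrections}

The color trace removes terms linear in $\tilde\alpha_s$. For real vectors $\bm U$ and $\bm V$ and either circular polarization, ${\rm Re}[(\be\cdot\bm U)^*(\be\cdot\bm V)]=\bm U\cdot\bm V/2$. The helicity factors therefore cancel in the ratio to the Born term. In each partonic channel,
\begin{equation}
\label{eq:nf}
d\sigma^{(2)}_{\rm nf}=\frac{N_c^2-1}{4N_c^2}\,\as^2\,\chi\;d\sigma_{\rm LO},\qquad
\chi=\frac{\bA_1^2-\bA_0\cdot\bA_2}{\bA_0^2},
\end{equation}
where $d\sigma_{\rm LO}\propto\bA_0^2$ is the leading-power Born cross section. The $\bA_n$ are given by Eqs.~\eqref{eq:An}, \eqref{eq:Ln} and~\eqref{eq:res}.

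A change of $\mu$ adds a constant $c$ to $L$. It sends $\bA_1\to\bA_1+c\bA_0$ and $\bA_2\to\bA_2+2c\bA_1+c^2\bA_0$, which leaves $\chi$ unchanged. The correction is therefore infrared finite, and one may set $\mu=m$.

For $Z$ fusion with a forward photon, $e_V=0$ and $\bm B$ drops out:
\begin{equation}
\label{eq:Z}
\chi_{ZZ}=\left(\frac{L\Phi}{\Phi}\right)^2-\frac{L^2\Phi}{\Phi}
=\chi_{\rm nf}(\bm p_{j_1}+\bk,\ \bm p_{j_2}).
\end{equation}
Here $\chi_{\rm nf}$ is the function of the two jet transverse momenta defined in Eqs.~(3), (5) and (7) of~\cite{LMP}. For any $z$, the photon momentum is simply added to that of the jet on its side. An analogous factorization occurs for bremsstrahlung in a nuclear color field~\cite{GJM}.

For $W$ fusion the three-propagator terms remain. They become negligible for $\bk\to0$ and for $\bm\kappa\to0$, where Eq.~\eqref{eq:nf} reduces to the form~\eqref{eq:Z}, as soft and collinear factorization demand. As a check of Eq.~\eqref{eq:Ln}, take $\br_1=\bq_2=0$ and $\mu=m$. Then $\bar\Phi=(t+m^2)^{-2}$, which gives $L\Phi=-\Phi$ and $L^2\Phi=\pi^2\Phi/3$. This reproduces the known value $\chi_{\rm nf}=1-\pi^2/3$~\cite{LMP}.

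For a central photon, $\bA_n=L^n\bA_0$, and $L$ is multiplication by a real function of $\bm b$. Parseval's theorem then gives
\begin{equation}
\int d^2\bq_1\left(\bA_1^2-\bA_0\cdot\bA_2\right)=0
\qquad\text{at fixed } k \text{ and } p_H .
\end{equation}
With scales that do not depend on the jet momenta, the leading-power non-factorizable correction thus changes the joint distribution of the Higgs boson and the photon only through the cuts on the jets.

\subsection{The NNLO cross section within tagging-jet cuts}

Experimental cuts constrain the tagging jets rather than the $x_i$. Equation~\eqref{eq:minus} can then be violated, and additional hard partons can appear near a central photon. We have to identify which of these configurations survive at leading power.

A gluon radiated from a color-singlet exchange behaves like a photon with $e_V=0$, so its amplitude in the central region is of order $\lambda$. A single central quark requires one quark line to span the gap, which costs $\lambda$ in the cross section. The only estimate of Sec.~\ref{sec:rem} that fails is the phase-space suppression in case (c), where only gluons span the gap.

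This configuration first occurs at $\ord(\as^2)$, at tree level. One tagging quark emits a $t$-channel gluon, which produces an additional quark pair together with the weak boson from the other line. The graphs with the gluon on line 1 and on line 2 do not interfere, by color conservation.

We define $d\sigma^{(2)}_{\rm pair}$ as the tree-level cross section of this gauge-invariant class of graphs, for $W$ and $Z$ exchange and with the photon attached in all ways, minus its approximation by Eq.~\eqref{eq:diff}. The quark that emits the gluon is required to have a transverse momentum above the jet threshold. Below the threshold, the tagging jet on that side must contain a member of the pair. At most one quark is then central, and the difference is power suppressed.

With this requirement the gluon is off shell. Both bosons attach to the quark line of the pair, so there is no pole in the pair mass. The term $d\sigma^{(2)}_{\rm pair}$ therefore has no QCD singularities. Its quark--photon collinear singularity is removed by smooth-cone isolation~\cite{Frixione} or absorbed into a fragmentation function.

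For a central photon we arrive at
\begin{equation}
\label{eq:nnlo}
d\sigma_{\rm NNLO}=d\sigma_{\rm NLO}+d\sigma^{(2)}_{\rm fact}
+d\sigma^{(2)}_{\rm nf}+d\sigma^{(2)}_{\rm pair}+\ord(\as^2\lambda).
\end{equation}
Here $d\sigma_{\rm NLO}$ is the unexpanded fixed-order result of~\cite{Arnold,JR}, and $d\sigma^{(2)}_{\rm fact}$ is the second-order term of Eq.~\eqref{eq:diff}. The error is measured relative to the $W$-fusion Born cross section. No two-loop amplitude with a photon is needed beyond Eq.~\eqref{eq:An}.

\subsection{Impact of photon isolation}

At fixed $x_i$ the energy in the isolation cone obeys an exact bound. A parton of $X_1$ within a distance $r_0$ of the photon has $E_T\le p^-e^{y_\gamma+r_0}$. The minus components in $X_1$ add up to $Q_1^2/(x_1\sqrt s)$. Treating $X_2$ in the same way gives
\begin{equation}
E_T(r_0)\le\frac{e^{r_0}}{\sqrt s}
\left(\frac{Q_1^2}{x_1}\,e^{y_\gamma}+\frac{Q_2^2}{x_2}\,e^{-y_\gamma}\right).
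\end{equation}
For a central photon the right-hand side is of order $\lambda Q$. Once it is below the isolation threshold, a fixed cone rejects no event at any order of the factorizable calculation.

Smooth and hybrid cones can still reject events with soft partons in the cone. In Eq.~\eqref{eq:diff} these partons are distributed as in VBF without a photon, where such radiation is power suppressed. Fragmentation requires a central parent parton and is suppressed by the counting above. Equation~\eqref{eq:sf} therefore holds for all three prescriptions studied in~\cite{JR}.

Within tagging-jet cuts, the same argument applies to every term of Eq.~\eqref{eq:nnlo} except $d\sigma^{(2)}_{\rm pair}$. Through NLO, the isolation dependence for a central photon is thus a power correction. Let $y_\gamma^*$ be the photon rapidity relative to the midpoint of the tagging jets. When the photon is the particle closest to a jet,
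\begin{equation}
\label{eq:lambda}
\lambda\simeq\frac{\sqrt{p_{T,j_1}\,p_{T,j_2}}}{m_{jj}}\;e^{|y_\gamma^*|}.
\end{equation}
This is consistent with the small differences, growing with $|y_\gamma^*|$, that were observed in~\cite{JR}.

At NNLO the power suppression ends. Gluon exchange produces central quark pairs at a rate that does not fall with $\Delta y$. This is the known $1/x$ behavior of the two-loop pure-singlet DIS coefficient function~\cite{CH}. When the photon approaches a quark of the pair, the squared amplitude factorizes into this rate and the $q\to q\gamma$ splitting function, with a collinear pole that Eq.~\eqref{eq:diff} lacks. Hence $d\sigma^{(2)}_{\rm pair}$ does not vanish as $\lambda\to0$, and it depends logarithmically on a small cone radius. The argument applies equally to $Z$ exchange. Both the isolation dependence and the $Z$-fusion contribution to a central-photon sample therefore first reach leading power at $\ord(\as^2)$, through this one term.

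\section{Summary and conclusions}
\label{sec:concl}

We have extended the QCD description of $H\gamma$ production via VBF beyond NLO. For a central photon, the factorizable cross section at fixed Bjorken variables is given through N$^3$LO by Eq.~\eqref{eq:sf}. The non-factorizable NNLO correction is given for all photon rapidities by Eq.~\eqref{eq:nf}. Equation~\eqref{eq:nnlo} combines these results with the exact NLO calculation and a finite tree-level term, and contains all leading-power NNLO corrections for a central photon within tagging-jet cuts.

The new terms have not been evaluated numerically or matched to a parton shower, and their accuracy depends on $\lambda$. For jets with $p_T=80$~GeV at the cut $m_{jj}=800$~GeV of~\cite{JR}, Eq.~\eqref{eq:lambda} gives $\lambda\simeq0.1\,e^{|y_\gamma^*|}$. Power corrections can be a sizable fraction of the NNLO term. Without the photon they change the non-factorizable contribution by about 30\%~\cite{LMQ}. The factorizable NNLO correction for photons at the rapidity of a tagging jet remains to be computed.

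\end{document}
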